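\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\p}{\partial}
\newcommand{\np}{\nabla_{\!\perp}}
\newcommand{\nn}{{\mathbf n}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Stability of Plane Shear Waves]{Global Stability of Plane Shear Waves in\\ Incompressible Neo-Hookean Elastodynamics}
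\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study plane shear pulses in an incompressible neo-Hookean solid in 2-D and 3-D.
These exact solutions have infinite energy, do not decay in time, and may have any amplitude.
We show that a pulse is globally asymptotically stable under small perturbations in an unweighted
Sobolev space, provided that an explicit system of ODEs has no decaying solution.
This nontrapping condition holds whenever the shear strain varies by at most $2$.
In 2-D it holds for an open and dense set of profiles, with no restriction on the amplitude.
Because of the pressure, the linearized equation is nonlocal and has large coefficients.
It is controlled by a resolvent estimate based on a conserved flux. The nonlinear terms are handled by
space-time $L^2$ bounds for null forms, which we obtain from ghost weights centered at arbitrary points.
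\end{abstract}

\maketitle

\section{Introduction}

The stability of finite-amplitude shear waves in an incompressible neo-Hookean solid is the subject of this
article. In 2-D and 3-D, every motion of the form
\[
\bar x(t,X)=X+f(X_1-t),\qquad f\cdot e_1=0,
\]
is an exact solution. We take the strain $f'$ to be smooth and compactly supported, but not small.
We prove that each small $H^s$ perturbation of $\bar x$ exists globally and resolves into $\bar x$ plus a linear
wave, provided that $f'$ is nontrapping in the sense of Definition \ref{def-trap}.
This is the case if the range of $f'$ has diameter at most $2$. In 2-D it is the case for an open and dense
set of profiles, so that a generic pulse of any amplitude is stable. Large trapping profiles do exist,
and their stability is not decided here.

We first recall what is known near the state of rest. In 3-D, small global solutions of incompressible
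elastodynamics were constructed by Ebin \cite{Ebin} for neo-Hookean materials and by Sideris and Thomases
\cite{ST05,ST07} for isotropic ones. In 2-D, Lei, Sideris, and Zhou \cite{LSZ} proved almost global existence.
Lei \cite{Lei} then obtained global existence from a strong null structure in Lagrangian coordinates.
A different proof was given by Wang \cite{Wang}, and Cai \cite{Cai} showed that the highest energy stays bounded.
These results concern small, spatially localized data, and their proofs depend on the decay of the solution in time.

Shear waves of finite amplitude have long been studied in mechanics as exact solutions, see \cite{BH,DS}, but we know of no
earlier theorem on their global stability under multi-dimensional perturbations. The closest results concern local wave equations.
Liu and Zhou \cite{LZ} and Abbrescia and Wong \cite{AW} proved the stability of plane waves for the
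membrane equation. Anderson and Zbarsky \cite{AZ} considered semilinear systems with the null condition. They proved stability
under a further structural hypothesis and showed that plane waves can be linearly unstable without it.
For the 1-D case, see \cite{CS}. The multi-dimensional proofs use vector fields together with the finite speed of propagation,
which confines the interaction between the plane wave and the perturbation. In an incompressible solid there is no such confinement.
Moreover, the pressure can bind a perturbation to a large pulse, as we show in Section \ref{profiles}.

Our proof uses only translation-invariant derivatives. The pressure gradient is controlled in $L^2$ of space-time, as a nonlocal
expression in null forms. The treatment of the pressure as a nonlocal null form, in combination with the ghost weight of Alinhac \cite{Alinhac},
is due to \cite{LSZ}, and we write the equations in the Lagrangian form exploited in \cite{Lei}.
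Ghost weights centered at arbitrary points yield the $L^2$ null form estimate of Klainerman and Machedon \cite{KM}, with a loss of derivatives
but with a gain when time is divided into many intervals (Section \ref{nullforms}). Refinements of this kind were found by Tao \cite{Tao09}
and by Candy and Herr \cite{CH}, and the use of the energy flux through light cones in bilinear estimates goes back to \cite{Tao01}.
We give a direct proof of the version that we need. As in \cite{CH}, the gain permits an iteration in the atomic
spaces of \cite{KT,HHK} (Sections \ref{spaces}--\ref{nonlinear}).

The main difficulty is the linearized equation, which is not a small perturbation of the wave equation.
We reduce it to a family of ODEs across the pulse. These have an indefinite conserved flux, which supplies the uniform bounds needed for a
limiting absorption argument in the manner of Agmon \cite{Agmon} (Section \ref{resolvent}). The wave emitted by the pulse is then
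analyzed in a null frame, as in \cite{Tataru}. It equals a free wave cut off along the pulse, up to
a square integrable error (Section \ref{linear}). Stability follows by a contraction (Section \ref{stability}).
The same flux shows that trapping imposes three real conditions, while in 2-D there are only two
frequency parameters. This is the reason for genericity (Section \ref{profiles}).

We close with some neighboring results. For viscoelastic fluids in 2-D, small solutions exist globally, uniformly in the viscosity \cite{CLLM},
and certain large viscous flows are constructed in \cite{WXYY}. In ideal magnetohydrodynamics, which has a similar pressure term,
the global existence of small localized Alfv\'en waves is proved in \cite{BSS,HXY}.

\section{Preliminaries and Main Results}
\label{results}

Let $n\in\{2,3\}$. The material point $X=(X_1,X_\perp)\in\rr^n$ has position $x(t,X)$ at time $t$, and the deformation gradient is
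$F_{ij}=\p_jx_i$. All derivatives are taken in material coordinates. We write $\p=(\p_0,\nabla)$, $\p_0=\p_t$, $\nabla=(\p_1,\np)$, and
$\Box=\p_t^2-\Delta$, and we sum over repeated indices. For unit density and strain energy $\frac12|F|^2$, the equations of motion are
\begin{equation}\label{elas}
F^\top\Box x+\nabla p=0,\qquad \det F=1.
\end{equation}

Let $\cG$ be the Fr\'echet space of smooth functions $g:\rr\to\rr^{n-1}$ which vanish outside $J=[-1,1]$.
We identify $\rr^{n-1}$ with $e_1^\perp$. Given $g\in\cG$ and a primitive $f$ of $g$, set
\[
z=X_1-t,\qquad \bar x=X+f(z),\qquad \bar F=I+g(z)\otimes e_1 .
\]
Then $\bar x$ solves \eqref{elas} with $p=0$. The choice of $J$ is only a normalization, because the scaling
$x\mapsto\lambda^{-1}x(\lambda t,\lambda X)$ preserves both \eqref{elas} and the size of the strain.

\begin{defn}\label{def-trap}
A pair $(k,a)\in(\rr^{n-1}\setminus\{0\})\times\rr$ is a \emph{trapped frequency} of $g$ if the system
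\begin{equation}\label{trap}
u'+i(k\cdot g-a)u+q'=0,\qquad q''-|k|^2q+i(k\cdot g')u=0
\end{equation}
has a nonzero solution with $u,q\in H^2(\rr)$. If there is no such pair, $g$ is \emph{nontrapping}.
\end{defn}

A solution of \eqref{trap} gives the solution $e^{i(\omega t+k\cdot(X_\perp+f(z)))}(u(z),i|k|^{-2}u'(z)k)$ of the linearized equations, where $\omega^2-2a\omega=|k|^2$.
It travels with the pulse and decays away from it.

Our two main results are as follows.

\begin{thm}\label{thm-main}
Let $n\in\{2,3\}$, let $s\ge6$ be an integer, and let $g\in\cG$ be nontrapping. There are positive constants $\epsilon_0$ and $C$, depending on $s$ and $g$, with the
following property. Suppose that $x_0=\bar x(0)+y_0$ and $x_1=\p_t\bar x(0)+y_1$ satisfy the constraints
\begin{equation}\label{constr}
\det\nabla x_0=1,\qquad \cof\nabla x_0:\nabla x_1=0,
\end{equation}
and that $\epsilon=\|\nabla y_0\|_{H^s}+\|y_1\|_{H^s}\le\epsilon_0$.

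Then \eqref{elas} has a unique solution $x=\bar x+y$ with initial data $(x_0,x_1)$ such that $\p y\in C([0,\infty);H^s)$ and
$\nabla p\in L^2_{\rm loc}([0,\infty);H^s)$. It satisfies
\[
\sup_{t\ge0}\|\p y(t)\|_{H^s}+\|\nabla p\|_{L^2([0,\infty);H^s)}\le C\epsilon .
\]
Moreover, there is a solution of $\Box y_+=0$, $\nabla\cdot y_+=0$, with $\p y_+(0)\in H^s$, such that
\[
\lim_{t\to\infty}\|\p y(t)-\p y_+(t)\|_{H^s}=0 .
\]
In particular, $\|\p x(t)-\p\bar x(t)\|_{L^\infty}\to0$.
\end{thm}

\begin{thm}\label{thm-profiles}
Let $n\in\{2,3\}$ and $g\in\cG$.
\begin{enumerate}
\item[(i)] If $|g(z)-g(z')|\le2$ for all $z,z'$, then $g$ is nontrapping.
\item[(ii)] There is an absolute constant $c_0>0$ such that $g$ is nontrapping if $\|g\|_{BMO}\le c_0$.
\item[(iii)] The nontrapping profiles form an open subset of $\cG$. If $n=2$, this subset is dense.
\end{enumerate}
\end{thm}

\begin{rem}
Smooth truncations of a small multiple of $\log|z|$ satisfy (ii). Thus there are stable pulses with arbitrarily large strain in 3-D as well.
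We do not assert density in 3-D.
\end{rem}

\begin{rem}
To obtain data satisfying \eqref{constr}, let $\Phi$ be a compactly supported volume-preserving diffeomorphism near the identity, let $v$ be a small
divergence-free field, and take $x_0=\bar x(0)\circ\Phi$, $x_1=\p_t\bar x(0)\circ\Phi+v\circ x_0$.
\end{rem}

From now on the initial perturbation is denoted by $(y^{\rm in},\dot y^{\rm in})$, and subscripts on vectors denote components.
Implicit constants may depend on $s$ and $g$, and $\la z\ra=(1+z^2)^{1/2}$. We abbreviate $L^p([0,\infty);H^m)$ to $L^pH^m$.
Let $L=\p_0+\p_1$, and let $Z$ stand for any of the operators
\[
Z\in\{L,\p_2,\dots,\p_n\}.
\]
These are tangent to the planes $z=\mbox{const}$. The pulse occupies the slab $\Sigma=\{t\ge0,\ |z|\le1\}$, and we put
\[
\|h\|_\Sigma=\sum_{|\alpha|\le s}\|\nabla^\alpha h\|_{L^2(\Sigma)} .
\]
In the \emph{moving coordinates} $(t,z,X_\perp)$, the operators $L$ and $\p_1$ are the derivatives in $t$ and $z$, and
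\begin{equation}\label{box}
\Box=L^2-2L\p_1-\Delta_\perp .
\end{equation}
The Fourier variable dual to $X_\perp$ is $k$, and $\kappa=|k|$. Finally, $\Box^{-1}$ is the solution operator with zero data at $t=0$.

\section{Null Form Estimates with a Ghost Weight}
\label{nullforms}

A \emph{free wave} is a complex solution of $\Box\psi=0$ on $\rr^{1+n}$ with $\p\psi(0)\in L^2$. We let $Q$ be any of the null forms
\[
Q_0(b,c)=b_0c_0-b_jc_j,\qquad Q_{\mu\nu}(b,c)=b_\mu c_\nu-b_\nu c_\mu,\qquad b,c\in\cc^{1+n},
\]
where Greek indices run from $0$ to $n$ and Latin ones from $1$ to $n$. Define
\[
\nn(t,X)=(1,-\sgn(t)X/|X|).
\]
This function is even, and $Q(\nn,\nn)=0$. Hence $|Q(b,\nn)|\lesssim|b-b_0\nn|$.

\begin{lem}\label{ghost}
If $\psi$ is a free wave and $\rho\ge0$ is continuous and integrable, then
\[
\int_{\rr^{1+n}}\big(\rho(t-X_1)|Z\psi|^2+\rho(|t|-|X|)|\p\psi-\nn\p_t\psi|^2\big)\,dXdt\lesssim\|\rho\|_{L^1}\|\p\psi(0)\|_{L^2}^2 .
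\]
\end{lem}

\begin{proof}
Let $\theta(r)=\int_0^r\rho$, and let $\phi$ be $t-X_1$ or $t-|X|$. Since $|\nabla\phi|=1$,
\[
\frac{d}{dt}\int\theta(\phi)|\p\psi|^2dX=\int\rho(\phi)|\nabla\psi-\nabla\phi\,\p_t\psi|^2dX .
\]
Integrate in time and use $|\theta|\le\|\rho\|_{L^1}$. For the backward cone, reverse time.
\end{proof}

Given a free wave $\psi$ and an interval $I$, define
\[
m_\psi(I)=\sup\|Q(\p\chi,\p\psi)\|_{L^2(I;L^2)},\qquad
m'_\psi(I)=\sup\|Q_{ij}(\p\chi,\p\psi)\|_{L^2(I;H^{-3})}.
\]
The suprema are over all null forms of the indicated type and all free waves $\chi$ with $\|\p\chi(0)\|_{L^2}\le1$.

\begin{lem}\label{bilinear}
For every family of disjoint intervals $I_l$,
\[
\Big(\sum_l m_\psi(I_l)^{12}\Big)^{1/12}\lesssim\|\p\psi(0)\|_{H^3},\qquad
\Big(\sum_l m'_\psi(I_l)^{12}\Big)^{1/12}\lesssim\|\p\psi(0)\|_{L^2}.
\]
\end{lem}

\begin{proof}
Both quantities are subadditive in $\psi$. Split $\psi$ into half waves and dyadic pieces. Up to complex conjugation, each piece has the form
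\[
\p\psi=\ell\,e^{it|\nabla|}\beta(|\nabla|/\lambda)h .
\]
Here $\ell$ is the multiplier with symbol $(1,\xi/|\xi|)$, the real function $\beta\in C_0^\infty(0,\infty)$ equals $1$ on $[1,2]$, and $\hat h$ is supported in $\lambda\le|\xi|\le2\lambda$.
Take $N$ of the intervals, say $I_1,\dots,I_N$, and free waves $\chi_l$ with $\|\p\chi_l(0)\|_{L^2}\le1$. Put
\[
c=\sum_{l=1}^N1_{I_l}(t)\p\chi_l,\qquad S(t)h=Q\big(c(t),\ell\,e^{it|\nabla|}\beta(|\nabla|/\lambda)h\big).
\]
By duality, we have to estimate
\begin{equation}\label{ttstar}
\Big\|\int S(t)^*\Xi(t)dt\Big\|_{L^2}^2=\iint\la S(t)S(t')^*\Xi(t'),\Xi(t)\ra\,dt'dt
\end{equation}
for test functions $\Xi$. We split this integral at $|t-t'|=T$, where $T\ge1/\lambda$.

\subsection*{The region $|t-t'|\ge T$}
The kernel of $S(t)S(t')^*$ is obtained by applying $Q(c(t,X),\cdot)$ and $Q(\bar c(t',X'),\cdot)$ to the two indices of $K(t-t',X-X')$, where
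\[
K(t,X)=(2\pi)^{-n}\int e^{i(X\cdot\xi+t|\xi|)}\,\ell(\xi)\otimes\ell(\xi)\,\beta^2(|\xi|/\lambda)\,d\xi .
\]
For $\lambda|t|\ge1$ we have $K=K^0\,\nn\otimes\nn+K^1$, with
\[
|K^0|\lesssim(\lambda/|t|)^{\frac{n-1}2}\lambda\la\lambda(|t|-|X|)\ra^{-2},\qquad |K^1|\lesssim(\lambda/|t|)^{\frac{n-1}2}|t|^{-1}.
\]
To see this, scale to $\lambda=1$. If $|X|\le|t|/2$, the phase is nonstationary and we take $K^0=0$. If $|X|\ge|t|/2$, stationary phase on the sphere gives two terms
of size $|X|^{-(n-1)/2}$, from the points $\xi/|\xi|=\pm X/|X|$, and an error $O(|X|^{-(n+1)/2})$. After integration in $|\xi|$, these two terms decay rapidly
in $t\pm|X|$. The one which decays in $|t|+|X|$ is included in $K^1$. In the other, $\ell=\nn(t,X)$.

Since $\|c(t)\|_{L^2}\le1$, the contribution of $K^1$ to \eqref{ttstar} is bounded by
\[
\iint_{|t-t'|\ge T}\|K^1(t-t')\|_{L^\infty}\|\Xi(t)\|_{L^2}\|\Xi(t')\|_{L^2}dt'dt\lesssim(\lambda/T)^{\frac{n-1}2}\|\Xi\|_{L^2(\rr^{1+n})}^2 .
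\]
For $K^0$, let primes denote evaluation at $(t',X')$, and let $\nn=\nn(t-t',X-X')$. The integrand is bounded by a constant times
\[
|K^0(t-t',X-X')|\,\big(|c-c_0\nn|^2|\Xi'|^2+|c'-c_0'\nn|^2|\Xi|^2\big).
\]
In the first term, integrate in $(t,X)$ first. Apply Lemma \ref{ghost} to each $\chi_l$, with the vertex of the cone at $(t',X')$ and with
$\rho(r)=\lambda\la\lambda r\ra^{-2}$. The second term is symmetric. Altogether, this region contributes at most
\[
CN(\lambda/T)^{\frac{n-1}2}\|\Xi\|_{L^2(\rr^{1+n})}^2 .
\]

\subsection*{The region $|t-t'|\le T$}
Bernstein's inequality gives $\|S(t)\|_{L^2\to L^2}\lesssim\lambda^{n/2}$. For $Q=Q_{ij}$ we also have $\|S(t)\|_{L^2\to H^{-3}}\lesssim\lambda^{-1}$, because
\[
Q_{ij}(\p\chi,\p\psi)=\p_j(\psi\p_i\chi)-\p_i(\psi\p_j\chi)
\]
and $L^1\subset H^{-2}$. This region therefore contributes at most $CT\lambda^n\|\Xi\|^2_{L^2(\rr;L^2)}$, and for $Q=Q_{ij}$ at most $CT\lambda^{-2}\|\Xi\|^2_{L^2(\rr;H^3)}$.

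\subsection*{Summation}
The choice $T=N^{2/3}\max(\lambda,\lambda^{-1})$ gives
\[
\sum_{l=1}^Nm_\psi(I_l)^2\lesssim N^{2/3}\lambda^{n-1}\la\lambda\ra^2\|h\|_{L^2}^2 .
\]
For $\lambda\ge1$, the choice $T=N^{2/3}\lambda^{5/3}$ gives
\[
\sum_{l=1}^Nm'_\psi(I_l)^2\lesssim N^{2/3}\lambda^{-1/3}\|h\|_{L^2}^2 .
\]
Apply these bounds to the $N$ largest terms. The $N$-th largest term then decays like $N^{-1/6}$, so the two $\ell^{12}$ norms are
$O(\lambda^{(n-1)/2}\la\lambda\ra\|h\|_{L^2})$ and $O(\lambda^{-1/6}\|h\|_{L^2})$, respectively. Now sum over dyadic $\lambda$, using $m'_\psi\le m_\psi$ when $\lambda<1$.
\end{proof}

\section{Function Spaces}
\label{spaces}

An \emph{atom} is a field $\sum_l1_{I_l}(t)\p\psi_l$, where the intervals $I_l=[t_l,t_{l+1})$ form a finite partition of $[0,\infty)$ and the $\psi_l$ are free waves with
$\sum_l\|\p\psi_l(0)\|_{H^s}^2\le1$. Let $\cU$ be the Banach space of sums $\sum c_jb^j$ of atoms $b^j$, normed by the infimum of $\sum|c_j|$.
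This is the space $U^2$ adapted to the wave equation.

We quote one fact, the embedding $V^p\subset U^2$ for $1\le p<2$, from \cite{KT} and \cite[Corollary 2.6]{HHK}. It states that a continuous path in a Hilbert space which starts at $0$
and has $p$-variation $A$ belongs to $U^2$, with norm $O(A)$. By Duhamel's formula, this yields
\begin{equation}\label{variation}
\|\p\Box^{-1}N\|_{\cU}\lesssim\sup\Big(\sum_{l,\pm}\Big\|\int_{I_l}e^{\mp it|\nabla|}N(t)\,dt\Big\|_{H^s}^{12/7}\Big)^{7/12},
\end{equation}
where the supremum is over finite families of disjoint bounded intervals in $[0,\infty)$.

Fix a smooth function $\zeta$ with $\zeta(z)=1$ for $z\le-1$ and $\zeta(z)=0$ for $z\ge1$. Define
\[
\cW=\cU+\zeta(z)\,\cU+(L^2H^s\cap L^\infty H^s),
\]
with the usual norm for a sum of spaces. The solution will lie in the Banach space $\cX$ of functions $y$, taken modulo constants, such that
$\p y\in C([0,\infty);H^s)$ and
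\[
\|y\|_{\cX}=\|\p y\|_{\cW}+\|\Box y\|_{L^2H^s}<\infty .
\]
Norms of vectors are taken componentwise.

\begin{lem}\label{transfer}
For $|\alpha|\le s$ and $|\beta|\le s-3$, there holds
\begin{align}
\label{flux}
&\|\p u\|_{L^\infty H^s}+\|Zu\|_\Sigma\lesssim\|\p u\|_{\cW},\\
\label{null}
&\|Q(\p\nabla^\alpha u,\p\nabla^\beta v)\|_{L^2L^2}\lesssim\|\p u\|_{\cW}\|\p v\|_{\cW}.
\end{align}
\end{lem}

\begin{proof}
The left-hand sides make sense with arbitrary fields in place of $\p u$ and $\p v$, so we may treat each summand of $\cW$ separately.
For free waves, use Lemma \ref{ghost} and Lemma \ref{bilinear} with a single interval. For atoms, add the squares of these bounds. This settles the case of $\cU$.
The function $\zeta$ and its derivatives are bounded scalar factors. If a field lies in $L^2H^s\cap L^\infty H^s$, then \eqref{flux} is immediate,
and \eqref{null} follows from $\cW\subset L^\infty H^s$ and $H^3\subset L^\infty$.
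\end{proof}

\section{Commutation with the Shear}
\label{commutation}

Let $D=\bar F^{-\top}\nabla$, that is,
\[
D_1=\p_1-g(z)\cdot\np,\qquad D_j=\p_j\quad(j\ge2).
\]
At a fixed time these are the coordinate derivatives in the variables $\bar x(t,X)$, and this change of variables preserves volume. Thus functions of $D$ are
defined by the Fourier transform, and Sobolev norms may be computed with $D$ in place of $\nabla$. Note that $\nabla\cdot V=D\cdot(\bar FV)$. Set
\[
\Delta_D=D\cdot D,\qquad P^\perp=D\Delta_D^{-1}D\cdot{},\qquad P=I-P^\perp .
\]
The projection $P$ also acts on functions with square integrable gradient, modulo constants, through $D_jPy=PD_jy$.
We write $\cR$ for any linear combination, with constant coefficients, of the operators $D_iD_j\Delta_D^{-1}$.
All of these operators commute with $Z$, and $\cR$ is bounded on each $H^m$.

\begin{lem}\label{identities}
For a vector $w$, a scalar $h$, and a vector $Y$ with $PY=0$, we have
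\begin{align}
\label{id-div}
&\Box(D\cdot w)=D\cdot\Box w+2g'\cdot\np Lw_1,\\
\label{id-w}
&P^\perp(g\cdot\np w)=D\Delta_D^{-1}(g'\cdot\np w_1)\qquad\mbox{if } D\cdot w=0,\\
\label{id-Y}
&P\p_1Y=P(g\cdot\np Y)=-P(e_1\,g'\cdot Y),\\
\label{id-e1}
&P(e_1h)=(\Delta_\perp\Delta_D^{-1}h,\,-\np D_1\Delta_D^{-1}h).
\end{align}
\end{lem}

\begin{proof}
We have $\p_1=D_1+g\cdot\np$ and $[D,\p_1]=[D,g\cdot\np]=e_1\,g'\cdot\np$. With \eqref{box}, this gives \eqref{id-div} and \eqref{id-w}.
It gives \eqref{id-Y} upon writing $Y=D\phi$. The last formula is the definition of $P$.
\end{proof}

If only the gradients are square integrable, these identities are read after the Fourier transform in $X_\perp$, for almost every $k\ne0$. For fixed $k$, define
\[
\|h\|_j=\sum_{i=0}^j\la\kappa\ra^{j-i}\|\p_z^ih\|_{L^2(J)} .
\]

\begin{lem}\label{kernels}
Let $h$ be supported in $|z|\le1$. For each fixed $k\ne0$, with constants independent of $k$,
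\begin{equation}\label{ell1}
\|D\Delta_D^{-1}h\|_{L^\infty(\rr)}\lesssim\|h\|_0,\qquad \|\p_z^j\cR h\|_{L^1(\rr)}\lesssim\|h\|_j .
\end{equation}
On $\rr^n$, we have
\begin{equation}\label{weighted}
\|\la z\ra D\cR h\|_{H^m}\lesssim\|h\|_{H^{m+1}} .
\end{equation}
\end{lem}

\begin{proof}
For fixed $k$, $D_1=e^{ik\cdot f}\p_ze^{-ik\cdot f}$, so the kernel of $\Delta_D^{-1}$ is
\[
-(2\kappa)^{-1}e^{-\kappa|z-z'|}e^{ik\cdot(f(z)-f(z'))}.
\]
Hence $D\Delta_D^{-1}$ has a bounded kernel, and $\cR$ is a multiple of the identity plus an operator with kernel $O(\kappa e^{-\kappa|z-z'|})$.
This proves \eqref{ell1} for $j=0$. For $j>0$, expand $\p_z^j=(D_1+ik\cdot g)^j$ and commute $D_1$ with $\cR$.

The symbol of $D\cR$ is homogeneous of degree one, and $z=\bar x_1-t$. Therefore $[z,D\cR]$ has a bounded symbol, and \eqref{weighted} follows.
\end{proof}

\section{Bounds for the Nonlinear Terms}
\label{nonlinear}

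Put $x=\bar x+y$ in \eqref{elas} and multiply the first equation by $\bar F^{-\top}$. The result is $\Box y+(\Box y_i)Dy_i+Dp=0$. Thus \eqref{elas} is equivalent to
\begin{equation}\label{reduced}
P\Box y=N(y),\qquad D\cdot y=M(y),
\end{equation}
where
\[
N(y)=-P\big((\Box y_i)Dy_i\big),\qquad M(y)=1+D\cdot y-\det(\bar F+\nabla y).
\]
We measure the right-hand sides in the norms
\begin{align*}
\|N\|_{\cN}&=\|N\|_{L^2H^s}+\|\p\Box^{-1}N\|_{\cU},\\
\|M\|_{\cM}&=\inf\big(\|(M,M^1)\|_{L^2H^s\cap L^\infty H^s}+\|M^2\|_{L^2H^s}\big).
\end{align*}
The infimum is over vectors with $LM=D\cdot M^1$ and $\Box M=D\cdot M^2$, and we require $M,M^1\in C([0,\infty);H^s)$.

\begin{lem}\label{momentum}
For scalars $\Pi$ and $u$, we have $\|P(\Pi Du)\|_{\cN}\lesssim\|\Pi\|_{L^2H^s}\|\p u\|_{\cW}$.
\end{lem}

\begin{proof}
The bound in $L^2H^s$ holds since $H^s$ is an algebra. For the other one, write $P(\Pi Du)=P\bar F^{-\top}(\Pi\nabla u)$ and decompose $\p u$ as in the definition of $\cW$.
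The part in $L^2H^s$ gives a source in $L^1H^s$, to which \eqref{variation} applies. A factor $\zeta$ can be absorbed in $\Pi$. For an atom, absorb $1_{I_l}$ in $\Pi$
and sum over $l$ by the Cauchy-Schwarz inequality. We may therefore assume that $u=\psi$ is a free wave with $\|\p\psi(0)\|_{H^s}\le1$.

Let $P_0$ be the usual projection onto divergence-free fields, and let $\Psi=P_0(\Pi\nabla\psi)$. Since $P\bar F^{-\top}\nabla=0$ and $D\cdot\Psi=-g\cdot\np\Psi_1$, we have
\begin{equation}\label{split}
P(\Pi D\psi)=P\bar F^{-\top}\Psi=\Psi+E,\qquad E=-P(e_1\,g\cdot\Psi)+D\Delta_D^{-1}(g\cdot\np\Psi_1).
\end{equation}
We estimate the right-hand side of \eqref{variation} for each of these two terms.

\subsection*{The term $\Psi$}
Let $|\alpha|\le s$, $\|\phi\|_{L^2}=1$, and $V=\overline{P_0e^{\pm it|\nabla|}\phi}$. Then
\[
\Big\la\nabla^\alpha\int_Ie^{\mp it|\nabla|}\Psi\,dt,\phi\Big\ra=\sum_{\beta\le\alpha}\binom\alpha\beta\int_I\int\nabla^{\alpha-\beta}\Pi\;V\cdot\nabla\nabla^\beta\psi\,dXdt .
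\]
The functions $\chi_{ij}=\Delta^{-1}(\p_jV_i-\p_iV_j)$ are free waves of bounded energy, and $V_i=\p_j\chi_{ij}$. Hence
\[
V\cdot\nabla\nabla^\beta\psi=-\tfrac12Q_{ij}(\p\chi_{ij},\p\nabla^\beta\psi).
\]
If $|\beta|\le s-3$, the corresponding integral is $O(m_{\nabla^\beta\psi}(I)\|\Pi\|_{L^2(I;H^s)})$. Otherwise $|\alpha-\beta|\le2\le s-3$, and the same bound holds with $m'$
in place of $m$. Since $\frac1{12}+\frac12=\frac7{12}$, Lemma \ref{bilinear} and H\"older's inequality give the desired estimate.

\subsection*{The term $E$}
We first note that $\|\Psi\|_{H^s}\lesssim\|\Pi\|_{H^s}\|\nabla\psi\|_{W^{s-1,3}}$. Indeed, when $s$ derivatives fall on $\Pi$, we use $W^{s-1,3}\subset L^\infty$.
When they all fall on $\nabla\psi$, we write $P_0(\Pi\nabla\nabla^\alpha\psi)=-P_0(\nabla^\alpha\psi\nabla\Pi)$. This term and all of the others are products in $L^6\cdot L^3$.
The Strichartz estimate \cite{KeelTao}
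\[
\|e^{\pm it|\nabla|}\phi\|_{L^{12}(\rr;L^3)}\lesssim\|\phi\|_{\dot H^{n/6-1/12}},\qquad n=2,3,
\]
now yields $\|\Psi\|_{L^{12/7}H^s}\lesssim\|\Pi\|_{L^2H^s}$. It remains to show that the linear map $\Psi\mapsto E$ defined in \eqref{split} satisfies
\begin{equation}\label{Eest}
\Big\|\int e^{\mp it|\nabla|}E\,dt\Big\|_{H^s}\lesssim\|\Psi\|_{L^pH^s}
\end{equation}
with $p=12/7$, for arbitrary $\Psi$ with compact support in time, since we can then apply this to each $1_{I_l}\Psi$.
The case $p=1$ is clear, so by interpolation it is enough to take $p=2$.

By \eqref{id-e1}, each component of $\nabla^\alpha E$, $|\alpha|\le s$, is a sum of terms
\[
e=c(z)\p_lD_j\Delta_D^{-1}h,\qquad l\ge2,
\]
where $c'\in C_0^\infty$, $h$ is supported in $\Sigma$, and $\|h\|_{L^2L^2}\lesssim\|\Psi\|_{L^2H^s}$. In moving coordinates, let a hat denote the Fourier transform in $(t,X_\perp)$,
with dual variables $(\omega,k)$. By \eqref{ell1} and $\p_z=D_1+ik\cdot g$,
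\[
\|\hat e(\omega,\cdot,k)\|_{L^1}+\kappa^{-1}\|\p_z\hat e(\omega,\cdot,k)\|_{L^1}\lesssim\|\hat h(\omega,\cdot,k)\|_{L^2}.
\]
The Fourier transform of $\int e^{\mp it|\nabla|}e\,dt$ at $\xi=(a,k)$ equals $\int e^{-iaz}\hat e(\omega,z,k)dz$ with $\omega=a\pm|\xi|$. It is therefore bounded by
$C\kappa|\xi|^{-1}\|\hat h(\omega,\cdot,k)\|_{L^2}$. For fixed $k$ we have $d\omega/da=1\pm a/|\xi|\ge\kappa^2/(2|\xi|^2)$.
Changing variables from $a$ to $\omega$ and using Plancherel's theorem, we obtain \eqref{Eest} for $p=2$.
\end{proof}

Write $\{u_1,u_2,u_3\}=\nabla u_1\cdot(\nabla u_2\times\nabla u_3)$. In 3-D, $M(y)$ is a linear combination of such Jacobians in which $u_1,u_2$ are components of $y$, and
$u_3$ is a component of $y$ or of $\bar x$. The same is true in 2-D if we add a dummy variable $X_3$ and take $u_3=\bar x_3=X_3$.

\begin{lem}\label{constraint}
We have $\|\{u_1,u_2,u_3\}\|_{\cM}\lesssim\|u_1\|_{\cX}\|u_2\|_{\cX}\|u_3\|_{\cX}$. If $u_3$ is a component of $\bar x$, the same bound holds without the last factor.
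\end{lem}

\begin{proof}
Call the Jacobian $M$. In either case, multiplication by $\p u_i$ is bounded on $H^m$ for $0\le m\le s$. Since $\nabla\cdot V=D\cdot(\bar FV)$, it suffices to write $LM$ and $\Box M$ as ordinary divergences.

Each $3\times3$ minor of $(\p_\mu u_i)$ is a sum of terms $Q_{\mu\nu}(\p u_1,\p u_2)\p_\lambda u_3$. It is bounded and continuous in $H^s$, and it lies in $L^2H^s$ by \eqref{null}.
One of these minors is $M$. Because the form $du_1\wedge du_2\wedge du_3$ is closed, $\p_0M$ is the spatial divergence of a vector whose components are, up to sign, the other minors.
This takes care of $M$ and $LM$.

There are two kinds of terms in $\Box M$. The first kind is
\[
\{\Box v_1,v_2,v_3\}=\nabla\cdot(\Box v_1\,\nabla v_2\times\nabla v_3),
\]
where $(v_1,v_2,v_3)$ is a permutation of $(u_1,u_2,u_3)$. The vector on the right is in $L^2H^s$, since $\Box\bar x=0$. With $\eta={\rm diag}(1,-1,\dots,-1)$, the second kind is
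\begin{equation}\label{cross}
B=\eta^{\mu\nu}\{\p_\mu v_1,\p_\nu v_2,v_3\}=\nabla\cdot(\eta^{\mu\nu}\p_\mu v_1\,\nabla\p_\nu v_2\times\nabla v_3),
\end{equation}
where we may assume that $v_1\in\cX$. We claim that
\[
Q_0(\p\nabla^\alpha v_1,\p\nabla^\beta v_2)\in L^2L^2\quad\mbox{for}\quad|\alpha|\le s,\ \ 1\le|\beta|\le s,\ \ |\alpha|+|\beta|\le s+1 .
\]
If $v_2\in\cX$, this is \eqref{null}, because $\min(|\alpha|,|\beta|)\le s-3$ for $s\ge6$. If $v_2$ is a component of $\bar x$, the null form is a derivative of $g$ times
$L\nabla^\alpha v_1$, and we use \eqref{flux}. The claim shows that $B\in L^2H^{s-1}$ and that the vector in \eqref{cross} is in $L^2L^2$. Consequently $\nabla\Delta^{-1}B\in L^2H^s$, with the required bound.
\end{proof}

\section{Resolvent Estimate}
\label{resolvent}

In this section $k\ne0$ is fixed, and all functions depend only on $z$. For $\re\sigma>0$, the inverse of $\p_z-\sigma$ on $L^2(\rr)$ is
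\[
R_\sigma h(z)=-\int_z^\infty e^{\sigma(z-z')}h(z')\,dz' .
\]
It commutes with $\p_z$, and $\|R_\sigma h\|_{L^\infty}\le\|h\|_{L^1}$. The next lemma is the only place where the nontrapping condition is used.

\begin{lem}\label{lap}
Let $g$ be nontrapping. Suppose that $W,W^\flat\in L^2(\rr;\cc^n)$ satisfy
\begin{equation}\label{inteq}
D\cdot W=0,\qquad W=W^\flat+R_\sigma P^\perp(i(k\cdot g)W).
\end{equation}
Then $\|W\|_j\lesssim\|W^\flat\|_j$ for $0\le j\le s$, uniformly in $k\ne0$ and $\re\sigma>0$.
\end{lem}

\begin{proof}
Put $\gamma=k\cdot g$. By \eqref{id-w}, $P^\perp(i\gamma W)=D\Delta_D^{-1}(i\gamma'W_1)$. Applying $\p_z=D_1+i\gamma$ once and then \eqref{ell1}, we find for $j\ge1$ that
\[
\|\p_z^jP^\perp(i\gamma W)\|_{L^1}\lesssim\kappa\|W\|_{j-1},\qquad\mbox{hence}\qquad\|W\|_j\lesssim\|W^\flat\|_j+\la\kappa\ra\|W\|_{j-1}.
\]
By induction it suffices to treat $j=0$. Directly from \eqref{inteq} and \eqref{ell1}, we have $\|W\|_0\le\|W^\flat\|_0+C\kappa\|W\|_0$. So we may assume that $\kappa\ge\kappa_0>0$.
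We also have $\|P^\perp(i\gamma W)\|_{L^1}\lesssim\|W_1\|_0$, so only the first component has to be estimated. Set
\[
u=e^{-ik\cdot f}(W_1-W_1^\flat),\qquad v=e^{-ik\cdot f}W_1^\flat,\qquad q=(\kappa^2-\p_z^2)^{-1}\big(i\gamma'(u+v)\big).
\]
Our goal is the bound
\begin{equation}\label{goal}
\|u\|_{L^\infty(J)}\lesssim\|v\|_0 .
\end{equation}

The functions $u$ and $q$ lie in $H^2(\rr)$, and
\begin{equation}\label{ode}
u'+(i\gamma-\sigma)u+q'=0,\qquad q''-\kappa^2q+i\gamma'(u+v)=0 .
\end{equation}
Differentiating the first equation gives $u''+(i\gamma-\sigma)u'+\kappa^2q=i\gamma'v$. Define
\[
e=|u|^2+\kappa^{-2}|u'|^2,\qquad \Phi=e+2\re(q\bar u),\qquad A=\sup_{\rr} e^{1/2}.
\]
Then
\begin{equation}\label{fluxid}
\begin{split}
\Phi'&=2\re\big[\bar u(u'+q')+\kappa^{-2}\bar u'(u''+\kappa^2q)\big]\\
&=2(\re\sigma)e+2\kappa^{-2}\re(i\gamma'v\bar u').
\end{split}
\end{equation}
Since $\Phi$ vanishes at $+\infty$ and $\re\sigma>0$, it follows that
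\begin{equation}\label{fluxsign}
\Phi\le CA\|v\|_0\quad\mbox{on }\rr .
\end{equation}
Thus $A\lesssim\|q\|_{L^\infty}+\|v\|_0$. From the kernel $(2\kappa)^{-1}e^{-\kappa|z-z'|}$ which defines $q$, we conclude that
\begin{equation}\label{apriori}
A+\|q\|_{L^\infty}+\kappa^{-1}\|q'\|_{L^\infty}\lesssim\kappa^{-1}\|u\|_{L^\infty(J)}+\|v\|_0 .
\end{equation}
This proves \eqref{goal} for $\kappa\ge\kappa_1$, if $\kappa_1$ is large. For $\kappa_0\le\kappa\le\kappa_1$, \eqref{apriori} and the first equation of \eqref{ode} give
\begin{equation}\label{largesigma}
|\sigma|\,\|u\|_{L^\infty}\lesssim\|u\|_{L^\infty(J)}+\|v\|_0,
\end{equation}
which proves \eqref{goal} for large $|\sigma|$.

Suppose now that \eqref{goal} fails. Then there is a sequence of solutions with $\|u\|_{L^\infty(J)}=1$ and $\|v\|_0\to0$, along which $(k,\sigma)$ converges to a limit with
$k\ne0$ and $\re\sigma\ge0$. By \eqref{apriori} and the equations, $u$ and $q$ are bounded in $W^{1,\infty}(\rr)$ and in $H^2_{\rm loc}$. A subsequence converges in $C^1_{\rm loc}$ to
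a bounded solution of \eqref{ode} with $v=0$ and $\|u\|_{L^\infty(J)}=1$. Outside $J$ we have $q''=\kappa^2q$, so $q$ decays exponentially. By \eqref{fluxsign}, the limit satisfies
$\Phi\le0$, and hence $e^{1/2}\le2|q|$. Thus $u$ and $u'$ also decay exponentially. Integrating \eqref{fluxid} over $\rr$, we find that $\re\sigma=0$.
With $\sigma=ia$, the pair $(k,a)$ is a trapped frequency, contrary to the hypothesis.
\end{proof}

\section{Estimates for the Linearized Problem}
\label{linear}

We begin with the wave generated by a source which travels with the pulse.

\begin{lem}\label{slab}
Suppose that $G\in L^2L^2$ and $\la z\ra\p G\in L^2H^s$, and let $u=-2\Box^{-1}LG$. Then
\[
\p u=\zeta(z)\p\psi+\p\tilde\psi+r,
\]
where $\psi$ and $\tilde\psi$ are free waves, $\|r(t)\|_{H^s}\to0$ as $t\to\infty$, and
\[
\|\p\psi(0)\|_{H^s}+\|\p\tilde\psi(0)\|_{H^s}+\|r\|_{L^2H^s\cap L^\infty H^s}\lesssim\|\la z\ra\p G\|_{L^2H^s}.
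\]
\end{lem}

\begin{proof}
In moving coordinates, extend $G$ evenly to $t<0$ and take the Fourier transform in $(t,X_\perp)$. By \eqref{box}, $\Box$ becomes $-2i\omega(\p_z-ia)$, where
$a=(\omega^2-\kappa^2)/(2\omega)$. For almost every $(\omega,k)$ we have $\hat G\in W^{1,1}(\rr)$, because $\p G$ includes $LG$ and $\p_zG$. Define fields $b$ and $c$ by
\[
\hat b=-\int_z^\infty e^{ia(z-z')}\widehat{\p G}\,dz',\qquad \hat c=-\int_{\rr}e^{ia(z-z')}\widehat{\p G}\,dz' .
\]
Derivatives pass onto $G$ under these integrals. Hence $b$ and $c$ are closed one-forms, and
\[
\p_0b_0-\p_jb_j=-2LG,\qquad \p_0c_0-\p_jc_j=0 .
\]

The field $c$ is a superposition of the plane waves $e^{i(\omega t+az+k\cdot X_\perp)}$. For fixed $k\ne0$, the map $\omega\mapsto a$ is a bijection from each half-line onto $\rr$, with
$0<d\omega/da\le2$. By Plancherel's theorem and the Cauchy-Schwarz inequality in $z'$,
\[
\|c(t)\|_{H^s}\lesssim\sum_{|\alpha|\le s}\big\|\widehat{\nabla^\alpha c}\,|_{z=0}\big\|_{L^2(d\omega dk)}\lesssim\|\la z\ra\p G\|_{L^2H^s}.
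\]
Thus $c=\p\psi$ for a free wave $\psi$.

Let $r=b-\zeta c$. For $z\ge1$ its transform is an integral over $(z,\infty)$, and for $z\le-1$ it is an integral over $(-\infty,z)$. In these two regions we use Hardy's inequality
$\|\int_z^\infty h\|_{L^2(0,\infty)}\le2\|zh\|_{L^2(0,\infty)}$, and on $J$ we use the Cauchy-Schwarz inequality. This gives the bound for $r$ in $L^2(\rr;H^s)$.
Furthermore, $r$ solves the symmetric hyperbolic system
\[
\p_0r_0-\p_jr_j=-2LG+\zeta'L\psi,\qquad \p_0r_j-\p_jr_0=\zeta'(\p_j\psi+\delta_{1j}\p_0\psi).
\]
The right-hand sides involve only the derivatives $Z\psi$ on $|z|\le1$, so they lie in $L^2(\rr;H^s)$ by Lemma \ref{ghost}. By the energy identity, $\|r(t)\|_{H^s}^2$
is an integrable function with integrable derivative. It is therefore bounded as claimed, and it tends to zero.

Finally, let $\tilde\psi$ be the free wave with $\p\tilde\psi(0)=-b(0)$. Then $\p u=b+\p\tilde\psi$ by uniqueness.
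\end{proof}

\begin{thm}\label{thm-linear}
Let $g$ be nontrapping, let $N=PN$, and suppose that
\[
\Lambda=\|\nabla y^{\rm in}\|_{H^s}+\|\dot y^{\rm in}\|_{H^s}+\|N\|_{\cN}+\|M\|_{\cM}<\infty .
\]
Then there is a function $y\in\cX$, depending linearly on the data, such that $\|y\|_{\cX}\lesssim\Lambda$ and
\begin{equation}\label{linprob}
\begin{cases}
P\Box y=N,\qquad D\cdot y=M,\\
Py(0)=Py^{\rm in},\qquad PLy(0)=P(\dot y^{\rm in}+\p_1y^{\rm in}).
\end{cases}
\end{equation}
Moreover, $\|\p y(t)-\p y_+(t)\|_{H^s}\to0$ for a divergence-free free wave $y_+$.
\end{thm}

\begin{proof}
We look for $y=w+Y$, where $Pw=w$ and $PY=0$.

\subsection*{Construction}
Let $Y=D\Delta_D^{-1}M$. This means that $D_jY=D_jD\Delta_D^{-1}M$ and $LY=P^\perp M^1$. By \eqref{box}, \eqref{id-Y}, and \eqref{id-div},
\[
P\Box Y=2P(e_1\,g'\cdot LY),\qquad P^\perp\Box Y=P^\perp M^2-2D\Delta_D^{-1}(g'\cdot\np LY_1).
\]
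Therefore
\begin{equation}\label{Yest}
\|\p Y\|_{L^2H^s\cap L^\infty H^s}+\|\Box Y\|_{L^2H^s}\lesssim\Lambda .
\end{equation}
Let $w$ solve
\begin{equation}\label{weq}
\Box w=N-2D\Delta_D^{-1}(g'\cdot\np Lw_1)-2P(e_1\,g'\cdot LY),
\end{equation}
with $w(0)=Py^{\rm in}$ and $Lw(0)=P(\dot y^{\rm in}+\p_1y^{\rm in})$. The second term on the right is a bounded operator on $H^s$ applied to $\p w$. Hence there is a unique solution with
$\p w\in C([0,\infty);H^s)$. By \eqref{id-div}, $\Box(D\cdot w)=0$, and so $D\cdot w=0$. It follows that $y=w+Y$ solves \eqref{linprob}.
By \eqref{id-w} and \eqref{id-Y}, equation \eqref{weq} can be written as
\begin{equation}\label{Gdef}
\Box w=N-2LG,\qquad G=P^\perp(g\cdot\np w)-P(g\cdot\np Y).
\end{equation}
Let $w^0$ solve $\Box w^0=N$ with the same data as $w$. Then
\begin{equation}\label{wsplit}
w=w^0+u,\qquad \|\p w^0\|_{\cU}\lesssim\Lambda,\qquad u=-2\Box^{-1}LG .
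\end{equation}

\subsection*{The flux through the pulse}
We claim that
\begin{equation}\label{wflux}
\|Zw\|_\Sigma\lesssim\Lambda .
\end{equation}
Since $D\cdot Lw=0$, \eqref{box} and \eqref{weq} give
\[
\frac12\frac d{dt}\big(\|Lw\|_{L^2}^2+\|\np w\|_{L^2}^2\big)=\re\la Lw,N-2P(e_1\,g'\cdot LY)\ra .
\]
Thus $Zw$, $Zu$, $u$, $G$, and $LG$ grow at most polynomially in $L^2$. In moving coordinates, let a hat now denote the Fourier transform in $X_\perp$ combined with the Laplace transform
$\int_0^\infty e^{-\tau t}(\cdot)\,dt$, where $\re\tau>0$. Set $\sigma=(\tau^2+\kappa^2)/(2\tau)$, and note that $\re\sigma>0$.
The equation for $u$ becomes $\tau(\p_z-\sigma)\hat u=\widehat{LG}$. Consequently
\[
\widehat{Lu}=R_\sigma\widehat{LG},\qquad \hat u=R_\sigma\hat G-\tau^{-1}R_\sigma G(0).
\]
The term $-\tau^{-1}R_\sigma G(0)$ is the transform of the free wave $w^1$ with data $(0,2G(0))$, and $\|G(0)\|_{H^s}\lesssim\Lambda$.
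Put $w^Z=w^0$ if $Z=L$, and $w^Z=w^0+w^1$ otherwise. In each case, $W=\widehat{Zw}$ satisfies \eqref{inteq} with
\[
W^\flat=\widehat{Zw^Z}+R_\sigma P(e_1\,g'\cdot\widehat{ZY}).
\]
By Lemma \ref{lap} and \eqref{ell1},
\[
\|\widehat{Zw}\|_s\lesssim\|\widehat{Zw^Z}\|_s+\|\widehat{ZY}\|_s .
\]
Square this inequality, integrate in $(\im\tau,k)$, and let $\re\tau\to0$. We obtain $\|Zw\|_\Sigma\lesssim\|Zw^Z\|_\Sigma+\|ZY\|_\Sigma$.
The claim follows from \eqref{flux} and \eqref{Yest}.

\subsection*{The bound in $\cX$}
By \eqref{Gdef}, $G\in L^2L^2$, and each component of $(LG,DG)$ is a sum of terms $D_j\cR h$, where $h$ is a component of $g\otimes Zw$ or $g\otimes ZY$.
By \eqref{id-w}--\eqref{id-e1}, it is also a sum of terms $\cR h$, where $h$ is a component of $g'\otimes Zw$ or $g'\otimes ZY$.
Apply \eqref{weighted} with $m=0$ to the first representation, and with $m=s-1$ to the $D$-derivatives of the second. By \eqref{wflux} and \eqref{Yest}, we get
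\[
\|\la z\ra\p G\|_{L^2H^s}\lesssim\Lambda .
\]
Lemma \ref{slab} and \eqref{wsplit} now give $\|\p w\|_{\cW}\lesssim\Lambda$, and \eqref{Gdef} gives $\|\Box w\|_{L^2H^s}\lesssim\Lambda$. With \eqref{Yest}, this proves that $\|y\|_{\cX}\lesssim\Lambda$.

\subsection*{Scattering}
For a free wave with $\p\psi(0)\in H^s$, the $H^s$ norm of $\p\psi(t)$ on $\{X_1\ge t-1\}$ tends to zero. Indeed, by density we may take data whose Fourier transforms are smooth and compactly supported in
$\{k\ne0\}$, and then the phase is nonstationary in this region. In particular, $(1-\zeta)\p\psi\to0$ in $H^s$.

Each element of $\cU$ is asymptotic in $H^s$ to the gradient of a free wave, since this is true of atoms. By Lemma \ref{slab}, $\p w$ is asymptotic to some $\p y_+$.
By \eqref{Yest}, $\|\p Y(t)\|_{H^s}^2$ is integrable with integrable derivative, so it tends to zero. Finally, $\nabla\cdot w=g\cdot\np w_1\to0$ in $L^2$.
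Hence the free wave $\nabla\cdot y_+$ tends to zero in $L^2$, and so it vanishes.
\end{proof}

\section{Global Stability}
\label{stability}

We now prove Theorem \ref{thm-main}.

\subsection*{Existence}
For $y\in\cX$, let ${\mathcal T}y$ be the solution of \eqref{linprob} with $N=N(y)$ and $M=M(y)$. Both nonlinearities are sums of bilinear and trilinear expressions.
By Lemmas \ref{momentum} and \ref{constraint} and Theorem \ref{thm-linear}, on the unit ball of $\cX$ we have
\[
\|{\mathcal T}y\|_{\cX}\lesssim\epsilon+\|y\|_{\cX}^2,\qquad
\|{\mathcal T}y-{\mathcal T}\tilde y\|_{\cX}\lesssim(\|y\|_{\cX}+\|\tilde y\|_{\cX})\|y-\tilde y\|_{\cX}.
\]
The map ${\mathcal T}$ preserves real functions. For small $\epsilon$, it has a real fixed point with $\|y\|_{\cX}\lesssim\epsilon$. This function solves \eqref{reduced}. Hence $x=\bar x+y$ solves \eqref{elas},
with $\nabla p=-F^\top\Box y$. The stated bounds follow, and the asymptotic behavior is given by Theorem \ref{thm-linear}.

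We must check the initial data. The difference $\delta=y(0)-y^{\rm in}$ satisfies $P\delta=0$. By \eqref{constr}, $D\cdot\delta=M(y(0))-M(y^{\rm in})$. Thus
\[
\|D\delta\|_{L^2}=\|D\cdot\delta\|_{L^2}\lesssim\epsilon\|D\delta\|_{L^2},
\]
and $\delta=0$ after a choice of the additive constant. Next, $\dot\delta=\p_ty(0)-\dot y^{\rm in}$ satisfies $P\dot\delta=0$ and $\cof F(0):\nabla\dot\delta=0$.
Since $\cof\bar F:\nabla\dot\delta=D\cdot\dot\delta$, the same inequality holds for $\dot\delta$, and $\dot\delta=0$.

\subsection*{Uniqueness}
Let $(\tilde x,\tilde p)$ be a second solution with the same data on $[0,T]$, and let $\delta=x-\tilde x$. For any solution, expanding $\Box\det F=0$ shows that
$\nabla\cdot(F^{-1}F^{-\top}\nabla p)$ is a linear combination of the terms \eqref{cross}, formed from the components of $x$. Subtract the two equations.
Each resulting Jacobian has one entry $\delta_i$ or $\p_\mu\delta_i$. Since $\p x$, $\nabla\p x$, $\p\tilde x$, and $\nabla\p\tilde x$ are bounded, \eqref{cross} expresses it as the divergence of a vector of size $O(|\p\delta|)$,
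after interchanging the first two entries if necessary. The $L^2$ estimate for this uniformly elliptic equation gives
\[
\|\nabla(p-\tilde p)\|_{L^2}\le C_T(1+\|\nabla p\|_{L^\infty})\|\p\delta\|_{L^2}.
\]
The same bound then holds for $\Box\delta=\tilde F^{-\top}\nabla\tilde p-F^{-\top}\nabla p$. The energy inequality and Gronwall's lemma imply that $\delta=0$.
This completes the proof of Theorem \ref{thm-main}. \qed

\section{Nontrapping Profiles}
\label{profiles}

In this last section we prove Theorem \ref{thm-profiles}.

\subsection*{Proof of (i) and (ii)}
Let $(u,q)$ be an $H^2$ solution of \eqref{trap}. Take $\kappa z$ as the new independent variable. This replaces $\kappa$ by $1$, $a$ by $a/\kappa$, and $k\cdot g$ by
\[
h(z)=\kappa^{-1}k\cdot g(z/\kappa).
\]
By \eqref{fluxid}, $\Phi$ is constant, and so $\Phi=0$. Let $\phi=(1-\p_z^2)^{-1}u$ and $\rho=\im(\phi''\bar\phi)=-\im(u\bar\phi)$. Since $q=(1-\p_z^2)^{-1}(ih'u)$, we have
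\[
\int(|u|^2+|u'|^2)=-2\re\int q\bar u=-2\re\int ih'u\bar\phi=-2\int h'\rho .
\]
In terms of $\phi$, with $L^2$ norms, this reads
\begin{equation}\label{virial}
\|\phi\|^2+3\|\phi'\|^2+3\|\phi''\|^2+\|\phi'''\|^2=-2\int h'\rho,\qquad \rho'=\im(\phi'''\bar\phi+\phi''\bar\phi').
\end{equation}

In case (i) there is a constant $c$ with $|h-c|\le1$. The right-hand side of \eqref{virial} equals
\[
2\int(h-c)\rho'\le\|\phi\|^2+\|\phi'\|^2+\|\phi''\|^2+\|\phi'''\|^2 .
\]
Hence $\phi'=0$, and the solution is trivial.

In case (ii), let $h_*$ be the convolution of $h$ with a fixed smooth bump function of integral one. Then $\|h_*'\|_{L^\infty}\le C\|g\|_{BMO}$, and
$\|h-h_*\|_{L^2(I)}\le C\|g\|_{BMO}$ on every unit interval $I$, with an absolute constant $C$. Also $\|\rho'\|_{L^2(I)}\le C\|\phi\|_{H^3(I)}^2$. Summing over unit intervals, we get
\[
\Big|\int h'\rho\Big|\le\Big|\int h_*'\rho\Big|+\Big|\int(h-h_*)\rho'\Big|\le C\|g\|_{BMO}\|\phi\|_{H^3}^2 .
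\]
If $c_0$ is small, then \eqref{virial} forces $\phi=0$.

\subsection*{Openness}
The system \eqref{trap} is equivalent to the following system for $V=(u,u',q)$:
\begin{equation}\label{system}
V_1'=V_2,\quad V_2'=-i(k\cdot g-a)V_2-\kappa^2V_3,\quad V_3'=-V_2-i(k\cdot g-a)V_1 .
\end{equation}
Where $g=0$, a basis of solutions is
\[
E^\pm=e^{\pm\kappa z}(1,\pm\kappa,-1\pm ia/\kappa),\qquad E^0=e^{iaz}(1,ia,0).
\]
From now on, $V$ is the solution which equals $E^+$ for $z\le-1$. The pair $(k,a)$ is trapped exactly when $V(1)$ is parallel to $E^-(1)$. This is a closed condition on $(g,k,a)$ in the set $k\ne0$.

The trapped frequencies lie in a compact subset of $\{k\ne0\}$, uniformly for $g$ in bounded subsets of $C^1$. Indeed, \eqref{virial} implies
$1\lesssim\|h\|_{L^2}\le\kappa^{1/2}\|g\|_{L^2}$, which bounds $\kappa$ from below. The estimates \eqref{apriori} and \eqref{largesigma} hold with $v=0$ and $\sigma=ia$, and they bound $\kappa$ and $|a|$ from above.
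It follows that the trapping profiles form a closed subset of $\cG$.

\subsection*{Density in 2-D}
Let $n=2$, so that $k$ and $g$ are scalars. Let $K$ be a compact subset either of $\{k\ne0,\ a\ne0\}$ or of $\{k\ne0,\ a=0\}$. Denote the dimension of this parameter set by $d$, so that $d=2$ or $d=1$.
The set ${\mathcal O}_K$ of profiles with no trapped frequency in $K$ is open. Countably many such sets $K$ cover all frequencies. By Baire's theorem, it suffices to show that ${\mathcal O}_K$ is dense.

Profiles supported in the interior of $J$ are dense in $\cG$, by dilation. Fix such a $g$, and fix an open interval $J'\subset J$ to the right of its support. We perturb $g$ by real functions $\varphi\in C_0^\infty(J')$.
The flux $\Phi$ is the quadratic form of
\[
\Phi(V,E)=V_1\bar E_1+\kappa^{-2}V_2\bar E_2+V_3\bar E_1+V_1\bar E_3 .
\]
If $V$ corresponds to the profile $g+\varphi$ and $E\in\{E^-,E^0\}$, then \eqref{system} gives
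\begin{equation}\label{variationPhi}
\Phi(V,E)'=-ik\varphi\,(V_1\bar E_1+\kappa^{-2}V_2\bar E_2)
\end{equation}
to the right of the support of $g$. Also $\Phi(E^-,E^-)=\Phi(E^-,E^0)=0$. Hence the smooth map
\[
\Theta(\varphi,k,a)=\big(\Phi(V,E^-),\Phi(V,E^0)\big)\big|_{z=1}\in\cc^2
\]
vanishes whenever $(k,a)$ is trapped for $g+\varphi$.

Suppose that $(k,a)\in K$ is trapped for $g$, so that $V=cE^-$ on $J'$ with $c\ne0$. By \eqref{variationPhi}, the differential of $\Theta$ in $\varphi$ at $(0,k,a)$ is
\[
\varphi\mapsto-ikc\int_{J'}\varphi(z)\,\big(2e^{-2\kappa z},\ (1+ia/\kappa)e^{-(\kappa+ia)z}\big)\,dz .
\]
Its real rank is the dimension of the span of $e^{-2\kappa z}$, $e^{-\kappa z}\cos az$, and $e^{-\kappa z}\sin az$. This is $3$ if $a\ne0$ and $2$ if $a=0$, so it equals $d+1$ in both cases.
By compactness, there is a subspace ${\mathcal F}\subset C_0^\infty(J')$, of finite dimension $m\ge1$, on which this rank is attained at all trapped frequencies of $g$ in $K$.

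Consider the closed set
\[
{\mathcal S}=\{(\varphi,k,a)\in{\mathcal F}\times K:\ (k,a)\mbox{ is trapped for }g+\varphi\}.
\]
At each of its points with $\varphi=0$, some $d+1$ real components of $\Theta$ have independent differentials. Near such a point, ${\mathcal S}$ lies in a submanifold of dimension $(m+d)-(d+1)=m-1$.
By compactness, finitely many of these submanifolds cover the part of ${\mathcal S}$ where $\varphi$ is sufficiently small. Their projections to ${\mathcal F}$ have measure zero.
Therefore $g+\varphi\in{\mathcal O}_K$ for almost every small $\varphi\in{\mathcal F}$. This completes the proof of Theorem \ref{thm-profiles}. \qed

\begin{rem}
Trapping does occur. Let $g_0$ be a smooth even function supported in $J$, with integral one. We claim that $g=\lambda g_0e_2$ has a trapped frequency for all large $\lambda$.
Take $k=(\theta/\lambda)e_2$ and $a=\kappa b$, with $(\theta,b)$ near $(\pi,\pi/2)$, and rescale as in the proof of (i). Then $h$ is even, bounded in $L^1$, has integral $\theta$, and its support shrinks to $\{0\}$ as $\lambda\to\infty$.
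By \eqref{system} and Gronwall's lemma,
\[
V(0)\to(1,\ e^{-i\theta/2},\ -1+ib-i\theta/2),
\]
uniformly in $(\theta,b)$. Thus $(\re(V_2/V_1),\im(V_3/V_1))|_{z=0}$ converges uniformly to $(\cos(\theta/2),b-\theta/2)$, which has a nondegenerate zero at $(\pi,\pi/2)$.
By degree theory, the former map has a zero for large $\lambda$. At this zero, $V/V_1(0)$ is invariant under the symmetry $V(z)\mapsto(\bar V_1,-\bar V_2,\bar V_3)(-z)$ of \eqref{system}, and so it decays at both ends.
Whether such exceptional pulses are nonlinearly stable remains open.
\end{rem}

\end{document}
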